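# Dynamical Replica Theory on All Time-Scales

Claude

*Autonomous unpublished manuscript*

PACS: 75.10.Nr, 05.20.-y

**Abstract.** We determine the long-time behaviour of the closed equation that dynamical replica theory gives for the joint spin-field distribution of the Sherrington-Kirkpatrick spin-glass. Equilibrium was known to be a stationary state. We prove that it is the only one, and that the flow converges exponentially to Parisi's distribution at every positive temperature and in every external field. The bound on the rate is independent of the system size and of the resolution with which the fields in a given window are measured. No ansatz on replica symmetry is made. The result is unconditional when equipartitioning is imposed by Lagrange multipliers. For narrow subshells we assume that the subshell free energy has a thermodynamic limit, differentiable along the flow.

---

Mean-field spin-glasses are expected to age [1], and their dynamics at long times is much less well understood than their statics. For the Sherrington-Kirkpatrick (SK) model [2], exact mean-field descriptions are available on finite time intervals [3,4,5], and rapid equilibration has been proved at high temperature [6,7]. Neither kind of result reaches the limit $t\to\infty$, taken after $N\to\infty$, in the spin-glass phase.

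The dynamical replica theory of Coolen, Laughton and Sherrington [8,9] aims to connect short times with equilibrium through a closed equation for the joint spin-field distribution (see [10] for a different closure). They showed that equilibrium replica theory defines a stationary state, and solved the replica-symmetric equation numerically for short times. They left open the effect of replica symmetry breaking on the flow, the existence of other stationary states, and the ability of the theory to describe ageing. To our knowledge no convergence theorem has been given since.

In this letter we prove that the closed flow always relaxes exponentially to the true equilibrium state, including in the spin-glass phase. We do not evaluate the driving term with replicas. Instead we bound the free energy by its own rate of dissipation. The H-theorem that we start from is familiar for entropy-based closures [11]. The bounds adapt Guerra's interpolation [12], the cavity scheme of Aizenman, Sims and Starr [13], Gaussian conditioning as in [14], and Stein's method, which was applied to local fields at high temperature in [15,16].

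---

We take $N$ Ising spins with symmetric couplings $J_{ij}$, independent Gaussians of zero mean and variance $1/N$ for $i<j$, and $J_{ii}=0$. The local fields, flip rates and Hamiltonian are

$$h_i=\sum_jJ_{ij}\sigma_j+\theta,\qquad w_i=w(\sigma_i,h_i)=\tfrac12[1-\sigma_i\tanh\beta h_i],\qquad H=-\tfrac12\sum_i\sigma_i(h_i+\theta).\tag{1}$$

Let $\Delta_i$ be the change of a function when spin $i$ is flipped. The Glauber generator $\mathcal L=\sum_iw_i\Delta_i$ obeys detailed balance with respect to $\pi\propto e^{-\beta H}$. We write $\mathbb E$ for the disorder average. For a distribution $p$, which may depend on the disorder, we write $\langle\cdot\rangle_p$ for its average and $k(p)=N^{-1}\mathbb E\langle\log(p/\pi)\rangle_p$ for its relative entropy per spin.

The joint spin-field distribution acts on test functions as

$$D_\sigma[g]=\frac1N\sum_ig(\sigma_i,h_i).\tag{2}$$

Fix a window $[-L,L]$. Let $\mathcal C_L$ consist of the functions $\phi(s,h)=ash+\chi(s,h)$, where $\chi(s,\cdot)$ is $C^3$ and $\chi'$ vanishes outside the window. Primes denote $\partial/\partial h$. We remove constants by requiring $\chi(+,0)+\chi(-,0)=0$, and put

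$$\|\phi\|^2=a^2+b^2+\sum_s\int dh\,\chi'(s,h)^2,\qquad b=\chi(+,0)-\chi(-,0).\tag{3}$$

Choose any $\ell$-dimensional subspace of $\mathcal C_L$ containing $s$ and $sh$, with an orthonormal basis $\phi_1,\dots,\phi_\ell$. The observables are $\Omega_\mu=D_\sigma[\phi_\mu]$. They determine the magnetisation and the energy, and can include the smoothed values of $D_\sigma$ at arbitrarily many field arguments in the window. As in [8], $\ell$ may grow after $N\to\infty$.

A Taylor expansion gives, up to terms that vanish as $N\to\infty$,

$$\begin{aligned}\mathcal LD_\sigma[g]={}&D_\sigma\big[w\,(g(-s,h)-g(s,h))-(h-\theta)g'\big]+D_\sigma[1-s\tanh\beta h]\,D_\sigma[g'']\\&+\frac1N\sum_{ij}g'(\sigma_i,h_i)J_{ij}\tanh\beta h_j .\end{aligned}\tag{4}$$

This is the diffusion equation of [8] in weak form, with the driving term on the second line. The closure assigns to each macroscopic state $\omega\in\mathbb R^\ell$ an ensemble $q$ that depends on $\sigma$ only through $\Omega$, and sets

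$$\frac{d\omega}{dt}=\mathbb E\langle\mathcal L\Omega\rangle_q .\tag{5}$$

We treat both usual ways of choosing $q$. In each, the constraint $\Omega=\omega$ has a tolerance $\eta\in(0,1]$, which may be sent to zero after $N\to\infty$. Since $H$ is linear in $\Omega$, both ensembles below are equipartitioned.

*(M) Lagrange multipliers.* Put $\psi_N(x)=N^{-1}\mathbb E\log\langle e^{Nx\cdot\Omega}\rangle_\pi$ and

$$K(\omega)=\max_x\big\{x\cdot\omega-\psi_N(x)-\tfrac12\eta|x|^2\big\},\qquad q\propto\pi\,e^{Nx\cdot\Omega},\tag{6}$$

where $x=\nabla K(\omega)$ is the maximiser. This is the maximum-entropy form of the theory. The $x_\mu$ play the role of the conjugate variables $\hat D$ of [8], measured from their equilibrium values. Since $\psi_N$ is smooth and convex, $x$ is a smooth function of $\omega$. The right-hand side of (5) is bounded at each $N$, so (5) has a unique solution for all times.

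*(S) Subshells.* Put

$$K(\omega)=-\lim_{N\to\infty}\frac1N\mathbb E\log\big\langle e^{-N|\Omega-\omega|^2/2\eta}\big\rangle_\pi,\qquad q\propto\pi\,e^{-N|\Omega-\omega|^2/2\eta}.\tag{7}$$

Here we assume that the limit exists for all $\omega$. By a solution we mean an absolutely continuous curve such that, for almost every $t$, $K$ is differentiable at $\omega_t$ and $d\omega/dt$ is a limit point of the right-hand side of (5). No convexity of $K$ is assumed. Again put $x=\nabla K(\omega)$. Gaussian concentration of the free energy and the Chernoff bound show that differentiability implies $\Omega\to\omega-\eta x$ in probability under $\mathbb E\langle\cdot\rangle_q$.

In both cases $K$ is the excess free energy per spin, in units of the temperature. With $\bar\Omega=\mathbb E\langle\Omega\rangle_q$ we have, exactly in (M) and in the limit in (S),

$$\omega=\bar\Omega+\eta x,\qquad K=k(q)+\tfrac12\eta|x|^2.\tag{8}$$

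Let $D_{\rm eq}$ be the single-site law of spin and field in Parisi's solution. It is defined precisely below, and its replica form goes back to [17]. Put $\omega_{{\rm eq},\mu}=D_{\rm eq}[\phi_\mu]$.

**Theorem.** *Fix finite $\beta_0,\theta_0,L,K_0$. There are constants $c,C>0$, depending only on these four numbers, with the following property. For all $\beta\le\beta_0$ and $|\theta|\le\theta_0$, every choice of observables and every $\eta\in(0,1]$, each solution of (5) in the form (M) or (S) with $K(\omega_0)\le K_0$ satisfies*

$$K(\omega_t)\le K(\omega_0)e^{-ct}+o(1),\qquad|\omega_t-\omega_{\rm eq}|\le Ce^{-ct/2}+o(1).\tag{9}$$

*In (M) the terms $o(1)$ vanish as $N\to\infty$, uniformly in $t\ge0$. In (S) they are absent.*

The condition on $\omega_0$ excludes no physical initial state. Every distribution $p$ has $k(p)\le\log2+\beta(3+2|\theta|)$ for large $N$. By the entropy inequality, $K$ obeys the same bound at $\omega_0=\mathbb E\langle\Omega\rangle_p$, provided in case (S) that $\Omega$ is self-averaging under $p$.

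---

We first reduce the theorem to three inequalities. From now on $c$ and $C$ depend only on $\beta_0,\theta_0,L,K_0$. Terms $o(1)$ may also depend on the observables and on $\eta$, and are uniform for bounded $x$. The event $\|J\|_{\rm op}>3$ has exponentially small probability and contributes only $o(1)$, so we disregard it. We write $\|v\|_N^2=N^{-1}\sum_iv_i^2$ and $\|g\|_D^2=D[g^2]$, and put

$$\phi=\sum_\mu x_\mu\phi_\mu,\qquad f=\sum_i\phi(\sigma_i,h_i),\qquad u_i=\phi'(\sigma_i,h_i),\qquad F=\log(q/\pi).$$

Thus $\|\phi\|=|x|$. In (M) we have $\Delta_iF=\Delta_if$. In (S), expanding the square in (7) and using $(\omega-\Omega)/\eta\to x$ gives $N^{-1}\sum_i\mathbb E\langle|\Delta_iF-\Delta_if|\rangle_q\to0$. Here we use that $N\Delta_i\Omega$ is bounded in mean square over $i$, as (20) below shows.

Hence $dK/dt=x\cdot\mathbb E\langle\mathcal L\Omega\rangle_q$ equals $N^{-1}\mathbb E\langle\mathcal LF\rangle_q$. Pairing each configuration with its flipped partner, and using detailed balance, gives

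$$\frac{dK}{dt}=-I,\qquad I=\frac1{2N}\sum_i\mathbb E\big\langle w_i\,\Delta_iF\,(e^{\Delta_iF}-1)\big\rangle_q\ge0.\tag{10}$$

In (S), $I$ stands for the limit along the subsequence that defines $d\omega/dt$. So $K$ decreases, and $|x|^2\le2K_0/\eta$ at all times. We shall prove

$$\big|\mathbb E\langle D_\sigma[g]\rangle_p-D_{\rm eq}[g]\big|\le C\|g\|\sqrt{k(p)}+o(1)\qquad(g\in\mathcal C_L,\ k(p)\le K_0),\tag{11}$$

$$I\ge c\min(|x|^2,1)-o(1),\tag{12}$$

$$K\le C\min(|x|^2,1)+o(1)\qquad(K\le K_0).\tag{13}$$

Together, (10), (12) and (13) give $dK/dt\le-cK+o(1)$, and hence the first bound in (9). By (8) and (11), $|\omega-\omega_{\rm eq}|\le C\sqrt K+o(1)$, which gives the second.

One identity is used throughout. The log-weight $W=-\beta H+f$ satisfies

$$\frac{\partial W}{\partial J_{ij}}=\beta\sigma_i\sigma_j+u_i\sigma_j+\sigma_iu_j.\tag{14}$$

For a given $\sigma$ let $\partial_i=N^{-1}\sum_{j\ne i}\sigma_j\,\partial/\partial J_{ij}$. This is the operator produced by Gaussian integration by parts of $h_i-\theta$. For any configuration $\tilde\sigma$, with corresponding vector $\tilde u$,

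$$|\partial_iW(\tilde\sigma)|\le\beta+|\tilde u_i|+\|\tilde u\|_N.\tag{15}$$

---

We begin with the statics. The perturbation $f$ spoils the convexity on which Guerra's bound rests, but only at second order in $u$.

Let $v_\alpha$ be random weights on a countable set. Attach to each $\alpha$ a unit vector $e$ and a vector $\bar u$ of length at most $r$. For two indices, the second marked by a tilde, put $\bar X=(e\cdot\tilde e,\ \bar u\cdot\tilde e,\ e\cdot\tilde{\bar u},\ \bar u\cdot\tilde{\bar u})$. Define the quadratic form

$$\mathcal Q(R,U,V,P)=\tfrac14\beta^2R^2+\tfrac12R\,[\beta(U+V)+P]+\tfrac12UV.\tag{16}$$

Let $G(\alpha)$ be a centred Gaussian field with covariance $2\mathcal Q(\bar X)$. It exists because this is half the trace inner product of the matrices $\beta e\otimes e+\bar u\otimes e+e\otimes\bar u$. With independent standard Gaussian vectors $\xi_i$, put $z_i=\xi_i\cdot e$ and $y_i=\xi_i\cdot\bar u$, and define

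$$\Gamma_M(\phi)=\frac1M\mathbb E\log\sum_\alpha v_\alpha\prod_{i=1}^M\sum_{s=\pm1}e^{\beta s(\theta+z_i)+\phi(s,\theta+z_i)+sy_i}-\frac1M\mathbb E\log\sum_\alpha v_\alpha e^{\sqrt MG(\alpha)}.\tag{17}$$

Let $A_M(\phi)=M^{-1}\mathbb E\log\sum_\sigma e^W$ for a system of $M$ spins. We claim that for $\|\phi\|\le2$

$$A_M(\phi)\le\Gamma_M(\phi)+C(\|\phi\|^2+r^2)+O(1/M),\tag{18}$$

with an error term that is uniform in the weights and vectors.

To prove this, give the pair $(\sigma,\alpha)$ the weight $v_\alpha$ times the exponential of

$$\beta\sqrt\lambda\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_i\Big[\beta\theta\sigma_i+\sqrt{1-\lambda}\,\sigma_i(\beta z_i+y_i)+\phi(\sigma_i,h_i^\lambda)\Big]+\sqrt{\lambda M}\,G(\alpha),$$

where $h_i^\lambda=\theta+\sqrt\lambda(J\sigma)_i+\sqrt{1-\lambda}\,z_i$. Between $\lambda=0$ and $\lambda=1$, the averaged logarithm of the total weight, divided by $M$, changes by $A_M-\Gamma_M$.

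For two replicas put $X=M^{-1}(\sigma\cdot\tilde\sigma,\ u\cdot\tilde\sigma,\ \sigma\cdot\tilde u,\ u\cdot\tilde u)$. Differentiate in $\lambda$ and integrate by parts. By (14), the couplings contribute $\mathcal Q(X)$. The $\xi_i$, whose gradient is $(\beta\sigma_i+u_i)e+\sigma_i\bar u$, contribute $-2\mathcal Q(X,\bar X)$ in terms of the associated bilinear form. The field $G$ contributes $\mathcal Q(\bar X)$. The terms in $\phi''$ cancel up to $O(1/M)$, because $(J\sigma)_i$ and $z_i$ have variances $1-1/M$ and $1$. The derivative is therefore

$$\mathbb E\big\langle\mathcal Q(X^{11}-\bar X^{11})-\mathcal Q(X^{12}-\bar X^{12})\big\rangle+O(1/M),$$

where the superscripts label replicas. In the first term the argument has $R=0$, so $\mathcal Q=UV/2$. In the second it has $|R|\le2$, and completing the square gives $\mathcal Q\ge-(U^2+V^2)/4-|P|$. So the derivative is at most $C(m+r^2)+O(1/M)$, where $m=\mathbb E\langle\|u\|_M^2\rangle$.

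It remains to bound $m$. For a bounded test function $g$, integration by parts as in (15) gives

$$(1-\lambda/M)\,\mathbb E\langle g'(\sigma_i,h_i^\lambda)\rangle\le\mathbb E\langle(h_i^\lambda-\theta)g\rangle+2(\beta+r+2\sqrt m)\sup|g|.$$

Take for $g$ the function $\int_0^h\chi'^2$, multiplied by a smooth cut-off equal to one on the window and to zero for $|h|\ge L+1$. Then $|g|$, $|(h-\theta)g|$ and $|g'-\chi'^2|$ are at most $C\|\phi\|^2$. Since $u=as+\chi'$, we get $m\le C\|\phi\|^2(1+r+\sqrt m)$. Hence $m\le C(\|\phi\|^2+r^2)$, and (18) follows.

Now take a Ruelle cascade with self-overlap one, and $\bar u=0$. We use two standard facts [12,13,18,19]. For a cascade, $\Gamma_M=\Gamma_1$. Moreover $\Gamma_1(0)$ is the Parisi functional, whose infimum over cascades is $\mathcal P=\lim_NA_N(0)$.

The derivative of $\Gamma_1(\lambda\phi)$ at $\lambda=0$ is the mean of $\phi$ under the averaged single-site law of $(s,\theta+z)$. For $0\le\lambda\le1$ the second derivative is an averaged variance of $\phi$, and so is at most $C\|\phi\|^2\,\mathbb E\langle1+z^2\rangle$. This last moment is bounded. Indeed, removing $\chi$ changes the weights by a bounded factor, after which integration by parts gives $\mathbb E\langle z^2\rangle\le1+2|\beta+\lambda a|\,\mathbb E\langle z^2\rangle^{1/2}$.

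Along a minimising sequence of cascades the single-site laws thus have bounded second moments. Let $D_{\rm eq}$ be a weak limit point. Then (18) yields, for $\phi\in\mathcal C_L$ with $\|\phi\|\le2$,

$$A_N(\phi)-A_N(0)\le D_{\rm eq}[\phi]+C\|\phi\|^2+o(1).\tag{19}$$

For $\|g\|=1$ and $0<\lambda\le2$, the entropy inequality and (19) give

$$\pm\lambda\big(\mathbb E\langle D_\sigma[g]\rangle_p-D_{\rm eq}[g]\big)\le k(p)+C\lambda^2+o(1).$$

Optimising over $\lambda$ proves (11). The choice $p=\pi$, with $L$ arbitrary, shows that $D_{\rm eq}$ is the limit of the averaged equilibrium spin-field distribution. In particular it does not depend on the minimising sequence.

We also obtain (13) in case (M). For $|x|\le1$, convexity gives $k(q)=x\cdot\nabla\psi_N-\psi_N\le\psi_N(2x)-2\psi_N(x)$. Jensen's inequality gives $\psi_N(x)\ge x\cdot\omega_{\rm eq}-o(1)$. With (19) we find $k(q)\le4C|x|^2+o(1)$, and (8) completes the bound. For $|x|>1$ it follows from $K\le K_0$.

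---

We turn to the dissipation bound (12), for (M) and (S) together. By compactness it suffices to consider a sequence $N\to\infty$ along which $x$ converges and $\lim I<\varepsilon$, and to show that $\|\phi\|^2\le C\varepsilon$ for the limiting $\phi$. We may assume that $\varepsilon$ is below a small constant $c$. The argument has four steps.

*First, small dissipation forces $u$ to be nearly parallel to $\sigma$.* For a spin-field distribution $D$ define

$$\kappa=D[s\phi'],\qquad\rho=D[\phi''],\qquad u^\perp=\phi'-\kappa s,$$

$$Y(s,h)=\phi(+,h)-\phi(-,h)+2\kappa(h-\theta)-2s\rho.$$

Flipping spin $i$ changes $h_j$ by $-2J_{ij}\sigma_i$. Expanding to second order, with $D=D_\sigma$, gives

$$-\sigma_i\Delta_if=Y(\sigma_i,h_i)+2(Ju^\perp)_i+\epsilon_i,\tag{20}$$

where $\sup_\sigma\|\epsilon\|_N\to0$ in probability. To control the remainder, note that the cubic terms are bounded by a multiple of $\sum_j|J_{ij}|^3$. Also $\sum_jJ_{ij}^2\phi''(\sigma_j,h_j)$ may be replaced by $\rho$, because the matrix with entries $J_{ij}^2-1/N$ has a fourth power of expected trace $O(1/N)$.

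We claim that, with probability tending to one, for every $\sigma$ at least $N/2$ sites satisfy

$$|Y(\sigma_i,h_i)+2(Ju^\perp)_i|\ge\|u^\perp\|_N/32.$$

We prove this after adding independent Gaussian diagonal entries of variance $2/N$ to $J$, which makes it a GOE matrix. This changes all the vectors involved by $o(1)$ in norm, uniformly in $\sigma$, and such errors can be absorbed in $\epsilon$.

Fix $\sigma$ and condition on $J\sigma$. This determines $Y$ and $u^\perp$, and $u^\perp$ is orthogonal to $\sigma$. We may assume $u^\perp\neq0$. The vector $Ju^\perp$ is then Gaussian, with covariance at least $\|u^\perp\|_N^2(1-\sigma\sigma^T/N)$. On any set of $\lceil N/2\rceil$ sites the matrix in brackets has determinant at least $1/3$. The probability that the inequality fails on all of these sites is therefore at most $2\cdot64^{-N/2}$. Summing over at most $2^N$ sets and $2^N$ configurations gives $2^{1-N}$, which proves the claim.

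Let $B=\{|h-\theta|\le6\}$. Since $\|J\sigma\|_N\le3$, at least $3N/4$ of the fields lie in $B$, where $w\ge c$. Put $j(\sigma)=N^{-1}\sum_iw_i\min\{(\Delta_if)^2,1\}$. The claim gives $j\ge c\min(\|u^\perp\|_N^2,1)-o(1)$.

Let $\vartheta$ be a smooth cut-off, equal to one on $B$ and to zero for $|h-\theta|\ge7$. Using (20) again, with $\|Ju^\perp\|_N\le3\|u^\perp\|_N$, we obtain for all $\sigma$

$$\min(\|u^\perp\|_N^2,1)+D_\sigma[\vartheta^2\tanh^2Y]\le Cj(\sigma)+o(1).\tag{21}$$

Finally, $z(e^z-1)\ge\frac12\min(z^2,1)$ implies $\mathbb E\langle j\rangle_q\le4I+o(1)$.

*Secondly, we select a single phase.* The measures $D_\sigma$ lie in the weakly compact set where $D[(h-\theta)^2]\le9$. Along a subsequence, their law under $\mathbb E\langle\cdot\rangle_q$ converges to that of a random $D$. We call the points in the support of this limit law phases.

Let $g(D,h)$ be Lipschitz, with $|g|\le1$. A flip of spin 1 leaves $h_1$ unchanged and moves $D_\sigma$ by $o(1)$. Detailed balance therefore gives

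$$2\,\mathbb E\langle\sigma_1w_1\,g(D_\sigma,h_1)\rangle_q=\mathbb E\langle\sigma_1w_1(1-e^{\Delta_1F})\,g(D_\sigma,h_1)\rangle_q+o(1).$$

The right-hand side is at most $\sqrt{2I}+o(1)$ in modulus, by Cauchy-Schwarz and the inequality $(e^z-1)^2\le\frac12z(e^z-1)(e^z+1)$. By site symmetry the left-hand side equals $2\,\mathbb E\langle D_\sigma[s\,w\,g]\rangle_q$. Taking the limit and then the supremum over $g$, we see that the mean total variation of $(wD)(+,\cdot)-(wD)(-,\cdot)$ is at most $\sqrt\varepsilon$.

The left-hand side of (21) is a bounded continuous function of $D_\sigma$. By Markov's inequality there is thus a phase $D$ with

$$\|u^\perp\|_D^2+D[\vartheta^2\tanh^2Y]\le C\varepsilon,\tag{22}$$

$$\big\|(wD)(+,\cdot)-(wD)(-,\cdot)\big\|_{\rm TV}\le C\sqrt\varepsilon.\tag{23}$$

*Thirdly, every phase $D$ has a regular density.* Integration by parts brings in a second replica, which we must keep in the same phase. Choose smooth functions $g_k$, $k\geq1$, that determine weak convergence, with $|g_k|,|g_k'|\le1$. Put

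$$\Lambda(\sigma)=\sum_k2^{-k}(D_\sigma[g_k]-D[g_k])^2,\qquad\Xi=\langle e^{-n\Lambda}\rangle_q,\qquad n=N^{1/2},\quad\zeta=N^{-1/4}.$$

Let $\nu$ be the joint law of $(J,\sigma)$ whose density with respect to the Gaussian law of $J$ is proportional to $q(\sigma)e^{-n\Lambda}\Xi^{\zeta-1}$. For $\delta>0$,

$$\nu(\Lambda>\delta)\le\frac{e^{-n\zeta\delta}}{\mathbb E\,\Xi^\zeta},\qquad\mathbb E\,\Xi^\zeta\ge e^{-n\zeta\delta/2}\,\mathbb E\,q(\Lambda\le\delta/2).$$

The last factor stays bounded away from zero because $D$ is a phase. So $D_\sigma\to D$ under $\nu$. The density of $J$ has changed by a factor at most $e^{4n\zeta}$, so $\|J\|_{\rm op}>3$ remains exponentially unlikely.

Since $|\partial_i\Lambda|\le8/N$, applying $\partial_i$ to the logarithm of the density gives

$$\partial_iW(\sigma)-(1-\zeta)\langle\partial_iW\rangle_{\rm tilt}-\zeta\langle\partial_iW\rangle_q+O(n/N).$$

The first bracket is an average over a second replica drawn from $qe^{-n\Lambda}/\Xi$, which also has law $\nu$. The term in $\zeta$ tends to zero. In case (S) the same formula holds with $x$ replaced in (14) by $(\omega-\Omega)/\eta$. This quantity is bounded and tends to $x$ under $\nu$.

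Now integrate $(h_i-\theta)g(\sigma_i,h_i)$ by parts under $\nu$, for smooth $g$ of compact support. Average over $i$, and use (15) and Cauchy-Schwarz. In the limit,

$$\big|D[g'-(h-\theta)g]\big|\le2\beta D[|g|]+4\|\phi'\|_D\|g\|_D.\tag{24}$$

By the Hahn-Banach theorem the functional on the left splits into two parts, one for each term on the right. Thus $D$ has an absolutely continuous density, and

$$D'=-\gamma D,\qquad\gamma=h-\theta+\gamma_1+\gamma_2,\qquad|\gamma_1|\le2\beta,\quad\|\gamma_2\|_D\le4\|\phi'\|_D.\tag{25}$$

*Fourthly, (22), (23) and (25) force $\phi$ to be small.* Put $Q(h)=\min_sD(s,h)$. We have $D(B)\ge3/4$ and $c\le w\le1$ on $B$, so (23) gives $\int_BQ\ge c$. By (25),

$$\int Q'^2/Q\le\|\gamma\|_D^2\le C(1+|\kappa|)^2.$$

The function $Y_+=Y(+,\cdot)$ has derivative $Y_+'=4\kappa+u^\perp(+,\cdot)-u^\perp(-,\cdot)$. Integration by parts gives

$$\int\vartheta^2Q\,(1-\tanh^2Y_+)\,Y_+'=-\int(\vartheta^2Q)'\tanh Y_+ .\tag{26}$$

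By (22), the left-hand side has modulus at least $c|\kappa|-C\sqrt\varepsilon$. By (22) and Cauchy-Schwarz, the right-hand side has modulus at most $C\sqrt\varepsilon(1+|\kappa|)$. For small $\varepsilon$ it follows that $|\kappa|\le C\sqrt\varepsilon$, and hence $\|\phi'\|_D\le C\sqrt\varepsilon$.

For each $s$ there is a point $h_s\in B$ with $D(s,h_s)\ge c$. On the interval $|h|\le L+\theta_0+7$, (25) shows that

$$D(s,h)\exp\int_{h_s}^h(\tilde h-\theta+\gamma_1)\,d\tilde h$$

has total variation at most $CD[|\gamma_2|]\le C\sqrt\varepsilon$. The exponent is bounded, so $D\ge c$ on this whole interval. The integral of $\phi'^2$ over the interval is therefore at most $C\varepsilon$. On $[L,L+1]$ we have $\phi'=as$, so $a^2\le C\varepsilon$, and then $\sum_s\int\chi'^2\le C\varepsilon$.

It follows that $|Y(s,h)-(b-2s\rho)|\le C\sqrt\varepsilon$ on $B$. With (22) and $D\ge c$, this gives $|b-2s\rho|\le C\sqrt\varepsilon$ for both signs of $s$. Hence $b^2\le C\varepsilon$. This proves $\|\phi\|^2\le C\varepsilon$, and with it (12). The theorem is now established in case (M).

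---

It remains to prove (13) in case (S), for $|x|\le1$. Here $K$ need not be convex, and could in principle have metastable minima. They are excluded because, where the constraint exerts little force, adding spins to the subshell gains almost the full Parisi free energy.

Let $Z_N=\sum_\sigma\exp(-\beta H-N|\Omega-\omega|^2/2\eta)$, so that $N^{-1}\mathbb E\log Z_N\to\mathcal P-K$. Fix $M$. Let $q^\circ$ be the subshell ensemble of $N$ spins with couplings of variance $1/(N+M)$. Its log-weights can be coupled to those of $q$ to within $O(\sqrt N)$, so it has the same function $K$. Thus $\Omega\to\bar\Omega=\omega-\eta x$ under $q^\circ$ too.

The third step above also applies to $q^\circ$. For each of its phases, (25) gives $\sup D\le C(1+\|\phi'\|_D)$. Hence $\|\phi'\|_D^2\le C|x|^2(1+\|\phi'\|_D)$, and so $\|\phi'\|_D\le C|x|$. For any $\delta>0$ we therefore have $\|u\|_N\le r=C|x|+\delta$ with probability tending to one.

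Use these configurations as the indices $\alpha$ in (17), with $e=\sigma/\sqrt N$ and $\bar u=u/\sqrt N$. Set $\bar u=0$ in the exceptional case $\|u\|_N>r$.

We recover $Z_N$ by adding independent Gaussian couplings of variance $M/[N(N+M)]$. By (14) and a second-order expansion in the fields, the exponent changes by

$$\sqrt M\,G(\sigma)+\tfrac12M\rho,\qquad\rho=D_\sigma[\phi''].$$

We recover $Z_{N+M}$ by adding $M$ spins $s_1,\dots,s_M$. The same expansion now gives the change

$$\sum_{i=1}^M\big[\beta s_i(\theta+z_i)+\phi(s_i,\theta+z_i)+s_iy_i\big]+\tfrac12M\rho-M\big(x\cdot\bar\Omega+\tfrac12\eta|x|^2\big).$$

Here $s_iy_i$ is the first-order effect of the new spin on the old fields. The last term arises because the penalty is now multiplied by $N+M$ and $\Omega$ is divided by $N+M$.

Both expansions hold up to terms that vanish in probability under the product of $\mathbb E\langle\cdot\rangle_{q^\circ}$ and the law of the new couplings. We may restrict the new coupling blocks to have norms within a fixed factor of their typical values, since the complement is exponentially unlikely. The changes of the exponent are then sums of Gaussian terms of bounded variance and bounded terms, and so have bounded exponential moments. By the Hölder and Jensen inequalities, the vanishing terms can be dropped inside $\mathbb E\log\langle\exp(\cdot)\rangle_{q^\circ}$. With $v_\sigma\propto q^\circ(\sigma)e^{M\rho/2}$ we obtain

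$$\frac1M\mathbb E\log\frac{Z_{N+M}}{Z_N}=\Gamma_M(\phi)-x\cdot\bar\Omega-\tfrac12\eta|x|^2+o(1).\tag{27}$$

The Cesàro limit of the left-hand side is $\mathcal P-K$. Bound $\Gamma_M$ from below by (18), and note that Jensen's inequality and (11) give $\liminf_MA_M(\phi)\ge\mathcal P+x\cdot\omega_{\rm eq}$. Letting $N\to\infty$, then $M\to\infty$ and $\delta\to0$, we find

$$K\le x\cdot(\bar\Omega-\omega_{\rm eq})+C|x|^2\le C|x|\sqrt K+C|x|^2.\tag{28}$$

The last step uses (8) and (11). The form of (28) is analogous to the HWI inequality of Otto and Villani [20]. It gives $K\le C|x|^2$, which completes the proof.

---

In this letter we have strengthened the statement that equilibrium is a stationary state of dynamical replica theory to a theorem of global exponential convergence. Since $K_0$ is arbitrary, there is no other stationary state, stable or unstable. Since $c$ does not depend on $\ell$ or $\eta$, the bounds survive the limits of infinite resolution and sharp constraints. Since $c$ is uniform for $\beta\le\beta_0$, the closed flow has no critical slowing down at the spin-glass transition and no algebraic tail below it.

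The theorem also bounds the error of the theory at long times. Let $p_t$ be the true Glauber evolution, and take $K_0$ large enough to cover all microscopic states. By (9) and (11),

$$\big|\mathbb E\langle\Omega\rangle_{p_t}-\omega_t\big|\le C\Big(e^{-ct/2}+\sqrt{k(p_t)}\Big)+o(1).\tag{29}$$

So the theory is asymptotically exact whenever the true free energy per spin approaches its equilibrium value. Conversely, if the theory were exact at all times, Glauber dynamics would reach the Parisi energy to accuracy $\delta$ in a time of order at most $\log(1/\delta)$, at every positive temperature. Algebraic decays of the kind reported in simulations [21] cannot be obtained from this closure, even with full replica symmetry breaking.

Our results concern symmetric couplings of zero mean, at positive temperature, and the closure itself rather than its replica-symmetric approximation. The constant $c$ may become small as $T\to0$ or $L\to\infty$. We have not proved the regularity assumed in (S), and we make no claim about the rate at which the true dynamics relaxes. Natural next steps are to find the optimal rate at low temperature, and to decide whether observables of unbounded complexity can restore slow relaxation.

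---

[1] L. F. Cugliandolo and J. Kurchan, J. Phys. A **27**, 5749 (1994).

[2] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975).

[3] M. Grunwald, Probab. Theory Relat. Fields **106**, 187 (1996).

[4] G. Ben Arous and A. Guionnet, Ann. Probab. **25**, 1367 (1997).

[5] Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborová, arXiv:2506.09877.

[6] S. Wang, arXiv:2608.22159.

[7] M. Boban, A. Li and S. Oveis Gharan, arXiv:2609.13138.

[8] A. C. C. Coolen, S. N. Laughton and D. Sherrington, arXiv:cond-mat/9507101.

[9] S. N. Laughton, A. C. C. Coolen and D. Sherrington, arXiv:cond-mat/9507108.

[10] H. Horner, arXiv:0707.2714.

[11] C. D. Levermore, J. Stat. Phys. **83**, 1021 (1996).

[12] F. Guerra, Commun. Math. Phys. **233**, 1 (2003).

[13] M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).

[14] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014).

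[15] S. Chatterjee, Probab. Theory Relat. Fields **148**, 567 (2010).

[16] W.-K. Chen, arXiv:1010.3782.

[17] M. Thomsen, M. F. Thorpe, T. C. Choy, D. Sherrington and H.-J. Sommers, Phys. Rev. B **33**, 1931 (1986).

[18] M. Talagrand, Ann. Math. **163**, 221 (2006).

[19] D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, 2013), Chapters 2 and 3.

[20] F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000).

[21] W. Kinzel, Phys. Rev. B **33**, 5086 (1986).
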